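\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\new}{\mathsf{new}}

\title{Tolerance is Not Sufficient for Stability\\ in Single-Peaked Swap Schelling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schelling games explain residential segregation through the location choices of selfish agents of two types. In the single-peaked swap version, every agent most prefers a neighborhood in which a $\Lambda$-fraction of the residents have her type. Bilò, Bilò, Lenzner and Molitor proved that tolerant agents, i.e., agents with $\Lambda\le 1/2$, always reach an equilibrium on almost regular graphs, and asked whether equilibria exist on all graphs. We answer this question negatively for every $\Lambda\in(0,1/2]$, and we show that deciding existence is NP-hard for every such $\Lambda$. For $\Lambda<1/2$, both results hold already if the maximum and the minimum degree differ by two, so the degree condition in their theorem is best possible. For $\Lambda=1/2$, we extend their theorem to degree difference two, and we obtain the negative results from a different construction.
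\end{abstract}

\section{Introduction}

Many cities are divided into large homogeneous districts. Schelling~\cite{Sch71} showed that mild individual preferences suffice to produce such patterns, and his model has more recently been studied as a strategic game on a graph. Most of this work assumes that agents like their neighborhood better the more it resembles them. Motivated by survey data in favor of mixed neighborhoods, Bilò et al.~\cite{BBLM22} replaced this assumption by single-peaked utilities.

Their main finding is that stability depends on the position of the peak. If agents prefer to be in the majority, then equilibria can fail to exist even on a ring. If they are tolerant, then equilibria exist on all almost regular graphs. Whether tolerance guarantees an equilibrium on every graph is the central problem left open in~\cite{BBLM22}. We settle it for all positions of the peak.

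\paragraph{Model}
We use the model of~\cite{BBLM22}. A \emph{game} $(G,b,\Lambda)$ consists of a connected graph $G=(V,E)$ on $n$ nodes, a positive integer $b\le n/2$ and a \emph{peak} $\Lambda\in(0,1)$. There are $b$ blue and $n-b$ red agents, one on each node. We identify a \emph{strategy profile} with the resulting coloring $c$ of $V$. The game is \emph{balanced} if $b=n/2$.

Let $N[v]$ be the closed neighborhood of $v$, let $D(v)=|N[v]|$, and let $f(v)$ be the fraction of nodes of $N[v]$ that have color $c(v)$. The agent on $v$ has utility $p(f(v))$. Here $p$ is strictly increasing on $[0,\Lambda]$, with $p(0)=0$ and $p(\Lambda)=1$, and
\[
p(x)=p\Bigl(\frac{\Lambda(1-x)}{1-\Lambda}\Bigr)\qquad\text{for }x\in[\Lambda,1].
\]
In particular, $p$ is strictly decreasing on $[\Lambda,1]$. A \emph{swap} exchanges the positions of two agents. It is \emph{profitable} if both strictly gain, which requires that their colors differ. A profile without profitable swaps is a \emph{swap equilibrium} (SE). The game has the \emph{finite improvement property} (FIP) if there is no infinite sequence of profitable swaps. None of these notions depends on the choice of $p$.

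The \emph{spread} of $G$ is $\Delta(G)-\delta(G)$, the difference between its maximum and minimum degree. Graphs of spread at most one are \emph{almost regular}.

\paragraph{Related Work}
Game-theoretic Schelling models with monotone utilities were introduced by Chauhan et al.~\cite{CLM18} and developed in~\cite{E19,A21,BBLM20}. In that setting swap equilibria need not exist~\cite{A21}, and deciding their existence is NP-hard~\cite{A21,K21}.

The closest work is~\cite{BBLM22}. It shows that games with $\Lambda\le1/2$ on almost regular graphs have the FIP, with the number of monochromatic edges as a potential. It also shows that an SE exists if $1/(\delta(G)+1)\le\Lambda\le1/2$ and one color fits on an independent set, which covers bipartite graphs at $\Lambda=1/2$. On the negative side, it gives a ring without SE for $\Lambda>1/2$, and a cycle of profitable swaps for $\Lambda=1/2$ in a game that nevertheless has an SE. Later papers study agents who jump to empty nodes, with single-peaked~\cite{F23} or diversity-seeking~\cite{N23} utilities, and agents who choose groups instead of nodes~\cite{A26}. To our knowledge, no game with $\Lambda\le1/2$ and without SE was known.

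Our proofs use friendly and unfriendly colorings, also known as internal (or satisfactory) and external partitions. Bazgan et al.~\cite{BTV06} studied the complexity of finding friendly partitions. The idea of passing between internal and external bisections by complementing the graph appears in Ban and Linial~\cite{BL16}.

\paragraph{Our Contribution}
For every $\Lambda\in(0,1/2]$ we construct a game without SE, and we prove that deciding existence is NP-hard. Together with the ring from~\cite{BBLM22}, this shows that no peak guarantees stability on all graphs. Table~\ref{tab} gives an overview.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
spread & $\Lambda<1/2$ & $\Lambda=1/2$\\
\midrule
at most $1$ & SE exists, FIP \cite{BBLM22} & SE exists, FIP \cite{BBLM22}\\
$2$ & may have no SE; NP-hard (Thm.~\ref{thm:below}, \ref{thm:hardbelow}) & SE exists, FIP (Thm.~\ref{thm:fip})\\
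arbitrary & may have no SE; NP-hard (Thm.~\ref{thm:below}, \ref{thm:hardbelow}) & may have no SE; NP-hard (Thm.~\ref{thm:half}, \ref{thm:hardhalf})\\
\bottomrule
\end{tabular}
\caption{Existence of swap equilibria and complexity of deciding it. Every entry holds for each fixed $\Lambda$ in the given range.}\label{tab}
\end{table}

For $\Lambda<1/2$ the boundary is exact: spread one always admits an SE, and spread two does not. For $\Lambda=1/2$ spread two is still safe, and our counterexample is finite but very large. Both constructions rest on parity. In each of them, stability forces an even number of blue agents or an odd one, and $b$ has the other parity.

\section{Preliminaries}

Given a coloring of a graph $F$, let $s_F(v)$ and $o_F(v)$ be the numbers of neighbors of $v$ with the same and with the opposite color. The \emph{margin} of $v$ is $\mu_F(v)=s_F(v)-o_F(v)$. We omit the index if $F=G$. The coloring is \emph{friendly} if all margins are non-negative and \emph{unfriendly} if all margins are non-positive. It may use only one color. It is \emph{odd} if the number of blue nodes is odd.

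Suppose that the agents on two nodes $v,w$ of different colors swap. As noted in~\cite{BBLM22}, the agent who arrives at $w$ has the own-color fraction
\begin{equation}\label{eq:swap}
1-f(w)\quad\text{if }\{v,w\}\in E,\qquad\quad 1-f(w)+\frac1{D(w)}\quad\text{otherwise.}
\end{equation}
Our first lemma describes balanced games on complements of sparse graphs.

\begin{lemma}\label{lem:compl}
Let $\Lambda<1/2$ and let $n\ge5+5/(1-2\Lambda)$ be even. Let $H$ be a graph on $n$ nodes with all degrees in $\{3,4,5\}$, and let $G$ be its complement. The following holds in the game $(G,n/2,\Lambda)$.
\begin{enumerate}
\item[(a)] Every profile that is friendly in $H$ is an SE.
\item[(b)] Let $v,w$ have different colors and be non-adjacent in $H$. Their swap is profitable in each of the following cases:
\begin{itemize}
\item[(R1)] $\mu_H(v)<0$ and $\mu_H(w)<0$;
\item[(R2)] $\deg_H(w)=3$ and $\mu_H(w)\le1$, and either $\mu_H(v)=-3$, or $\deg_H(v)\ge4$ and $\mu_H(v)<0$.
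\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G$ is connected, since its minimum degree is at least $n-6\ge n/2$. The set $N[v]$ consists of all nodes except the $H$-neighbors of $v$. Hence $D(v)=n-\deg_H(v)$ and
\[
f(v)=\frac{n/2-s_H(v)}{D(v)}=\frac12-\frac{\mu_H(v)}{2D(v)}\in[\Lambda,1-\Lambda],
\]
where the inclusion follows from the bound on $n$.

In a friendly profile all fractions lie in $[\Lambda,1/2]$. By~\eqref{eq:swap}, every swap leads to fractions of at least $1/2$, so nobody gains. This proves (a).

In (b), the nodes $v,w$ are adjacent in $G$, and all fractions before and after the swap are at least $\Lambda$. Thus both agents gain if $f(v)+f(w)>1$, that is, if
\[
\frac{\mu_H(v)}{D(v)}+\frac{\mu_H(w)}{D(w)}<0 .
\]
This is clear in case (R1). In case (R2), the second term is at most $1/(n-3)$ and the first is less than $-1/(n-3)$.
\end{proof}

For $\Lambda=1/2$ we use the quantities
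\[
\cur(v)=\frac{\min\{s(v)+1,\,o(v)\}}{D(v)},\qquad \new(v)=\frac{\min\{s(v),\,o(v)+1\}}{D(v)},
\]
and we call $v$ \emph{crowded} if $s(v)>o(v)$.

\begin{lemma}\label{lem:half}
Let $\Lambda=1/2$.
\begin{enumerate}
\item[(a)] The swap of two nodes $v,w$ of different colors is profitable if and only if they are non-adjacent, $\new(w)>\cur(v)$ and $\new(v)>\cur(w)$.
\item[(b)] If $v$ is crowded, then $\cur(v)=o(v)/D(v)$ and $\new(v)=(o(v)+1)/D(v)\le1/2$. Otherwise $\new(v)\le\cur(v)$.
\item[(c)] Every profitable swap involves a crowded node. Hence every unfriendly profile is an SE.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p(x)=p(\min\{x,1-x\})$, so the agent on $v$ has utility $p(\cur(v))$. By~\eqref{eq:swap}, an agent of the other color who arrives at $v$ gets $p(\cur(v))$ if she comes from a neighbor of $v$, and $p(\new(v))$ otherwise. Adjacent agents therefore just exchange their utilities, and (a) follows. Part (b) is immediate from $D(v)=s(v)+o(v)+1$. For (c), add the two inequalities in (a) and use (b).
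\end{proof}

\section{Existence of Equilibria}

Both constructions in this section take an auxiliary graph $\Gamma$ as input. For the non-existence results $\Gamma$ is the empty graph. Other choices will be used in Section~\ref{sec:hard}.

\paragraph{Peak Below One Half}
The \emph{necklace} $R_q$ has nodes $u_i,x_i$ for $i\in\mathbb Z_q$. The nodes $u_i$ form a cycle in this order, and $x_i$ is adjacent to $u_{i-1},u_i,u_{i+1}$. Thus every $u_i$ has degree $5$ and every $x_i$ has degree $3$. The indices of adjacent nodes differ by at most one.

\begin{lemma}\label{lem:necklace}
Let $\Lambda<1/2$, and let $\Gamma$ be a graph with an even number $g\ge0$ of nodes, all of degree $4$ or $5$. Let $q\ge\max\{29+3g,\;5/(1-2\Lambda)\}$ be such that $b=q+g/2$ is odd. Let $H$ be the disjoint union of $\Gamma$ and $R_q$, and let $G$ be the complement of $H$. Then $G$ has spread two, and $(G,b,\Lambda)$ has an SE if and only if $\Gamma$ has an odd friendly coloring.
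\end{lemma}

\begin{proof}
The statement on the spread is clear. The game is balanced and Lemma~\ref{lem:compl} applies. In this proof, margins, degrees and adjacency refer to $H$.

Suppose that $\Gamma$ has a friendly coloring with an odd number $\beta$ of blue nodes. Then $t=(b-\beta)/2$ is an integer with $2\le t\le q-2$. Color $u_i$ and $x_i$ blue for $1\le i\le t$, and color the rest of the necklace red. Every index is next to an index of the same color, so all margins in the necklace are positive. By Lemma~\ref{lem:compl}(a), this profile is an SE.

For the converse, fix an SE. A \emph{wall} is a pair $\{j,j+1\}$ with $c(u_j)\ne c(u_{j+1})$. At a wall, $x_j$ and $x_{j+1}$ have neighbors of both colors, so their margins are $\pm1$.

\emph{Step 1: every set $A$ of four consecutive indices is disjoint from some wall.}
Otherwise all $u_i$ with $i\notin A$ have the same color, say red. There are $q+g/2$ red nodes, so at most $4+g/2$ of the nodes $x_i$ are red. The $q-4$ indices outside $A$ contain at least $5+g/2$ disjoint runs of five consecutive indices. Hence there is a run $i-1,\dots,i+3$ in which all $u$-nodes are red and all $x$-nodes are blue. The red node $u_i$ has margin $-1$, the blue node $x_{i+2}$ has margin $-3$, and they are non-adjacent. By (R1) they have a profitable swap, a contradiction.

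\emph{Step 2: at every wall $\{j,j+1\}$ we have $c(x_j)\ne c(x_{j+1})$.}
Suppose that both nodes are red, say. Let $v$ be the blue node among $u_j,u_{j+1}$. It has three red neighbors, so its margin is negative. By Step~1 there is a wall $\{h,h+1\}$ disjoint from $\{j-1,\dots,j+2\}$. No node with index $h$ or $h+1$ is adjacent to $v$. If $x_h$ or $x_{h+1}$ is red, then (R2) applies to $v$ and this node. Otherwise the red node among $u_h,u_{h+1}$ has negative margin, and (R1) applies to $v$ and this node. Both cases are contradictions.

\emph{Step 3: all nodes of degree $4$ or $5$ have non-negative margin, and no node has margin $-3$.}
Let $v$ be any node of $H$. By Step~1 there is a wall $\{j,j+1\}$ such that neither $x_j$ nor $x_{j+1}$ is adjacent to $v$. By Step~2, one of these two nodes has the color opposite to $c(v)$. Its margin is at most $1$, so (R2) gives the statement.

\emph{Step 4: $c(x_i)=c(u_i)$ for all $i$.}
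If $i$ belongs to no wall, then the three neighbors of $x_i$ have color $c(u_i)$. The margin of $x_i$ is not $-3$, so $c(x_i)=c(u_i)$.

Now consider a wall $\{j,j+1\}$. The node $u_j$ has two neighbors of the opposite color, namely $u_{j+1}$ and one of $x_j,x_{j+1}$. By Step~3 it has no third one, so $c(u_{j-1})=c(u_j)$. In the same way, $c(u_{j+2})=c(u_{j+1})$. By Step~2, either $x_j$ and $x_{j+1}$ agree with $u_j$ and $u_{j+1}$, respectively, or both disagree. In the second case they both have margin $-1$. Since they are non-adjacent and have different colors, this is excluded by (R1).

By Step~4, the necklace contains an even number of blue nodes. As $b$ is odd, the coloring of $\Gamma$ is odd. By Step~3 it is friendly.
\end{proof}

\begin{theorem}\label{thm:below}
For every $\Lambda<1/2$, there is a game $(G,b,\Lambda)$ without SE in which $G$ has spread two and $O(1/(1-2\Lambda))$ nodes.
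\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:necklace} to the empty graph, which has no odd coloring, and take the smallest permitted $q$.
\end{proof}

All swaps used in the second part of the proof of Lemma~\ref{lem:necklace} are between neighbors in $G$. Hence Theorem~\ref{thm:below} remains true if only adjacent agents may swap.

\paragraph{Peak at One Half}
We first show that spread two cannot give a counterexample at $\Lambda=1/2$. The potential is the one used in~\cite{BBLM22}.

\begin{theorem}\label{thm:fip}
If $G$ has spread at most two, then every sequence of profitable swaps in a game $(G,b,1/2)$ has length at most $|E|$. In particular, an SE exists.
\end{theorem}

\begin{proof}
Consider a profitable swap of $v$ and $w$. By Lemma~\ref{lem:half}, the nodes are non-adjacent and one of them, say $v$, is crowded. Suppose that $s(w)<o(w)$. Then Lemma~\ref{lem:half} gives
\[
\frac{o(v)}{D(v)}<\frac{s(w)}{D(w)}<\frac{s(w)+1}{D(w)}<\frac{o(v)+1}{D(v)}\le\frac12 .
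\]
Comparing the lengths of the two nested intervals yields $D(w)>D(v)$, and hence $s(w)\ge o(v)+1$. Since $D(w)\le D(v)+2$ and $D(v)\ge2(o(v)+1)$, we obtain
\[
\frac{s(w)+1}{D(w)}\ge\frac{o(v)+2}{D(v)+2}\ge\frac{o(v)+1}{D(v)},
\]
a contradiction. Thus $\mu(w)\ge0$, and the swap reduces the number of monochromatic edges by $\mu(v)+\mu(w)\ge1$.
\end{proof}

At $\Lambda=1/2$, a crowded agent may find no partner, because she needs one whose utility is close to her own. Our graph therefore contains a part whose purpose is to supply partners for all relevant utility values. This part is built around a set of hubs. It always works for the majority color of the hubs, and it works for both colors if both occur on enough hubs. A counting argument will force the second case.

Call a node of degree at least two \emph{anchored} if more than half of its neighbors are leaves. A graph is \emph{admissible} if it has an even number of nodes, every node is anchored or has degree at most $15$, and every component contains an anchored node. The empty graph is admissible.

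Let $\Gamma$ be admissible. Fix a multiple $k\ge512$ of $4$ that is large enough for Claim~\ref{cl:complete} below. It is an absolute constant. We build the graph $G_\Gamma$ in six steps.
\begin{enumerate}
\item \emph{Hubs.} Take a set $T$ of $k$ hubs, each with one leaf. Divide $T$ into $k/4$ \emph{groups} of four, and fix a subset $T_0\subset T$ of size $128$.
\item \emph{Scouts.} For $i=1,\dots,15$, add a set $Y_i$ of $64$ scouts. Each of them is adjacent to all hubs and has $\lambda_i$ leaves, where $\lambda_i$ is an odd integer with $|\lambda_i-(32-i)k/i|\le1$. Let $Y=\bigcup_iY_i$.
\item \emph{Testers.} For every set $S$ with $|S|\in\{8,12,\dots,124\}$ that is contained in $T$ or in $T_0\cup Y$, add a tester $z_S$. It is adjacent to all nodes of $S$ and has $127-|S|$ leaves. Thus $D(z_S)=128$.
\item \emph{The graph $\Gamma$.} Add $\Gamma$, and join one anchored node of each component to a hub. Let $L$ be the number of nodes created so far.
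\item \emph{Stars.} For every group, add $L$ stars. A star has three leaves and a center, and the center is also adjacent to the four hubs of the group.

A \emph{cluster} is a hub, scout, tester or center together with its leaves. In every cluster the number of leaves is odd. Let $\kappa$ be the number of clusters and $M$ the number of nodes created so far, which is even. Adding a star changes the parity of $M/2-\kappa$. If necessary, add one more star to one group, so that $M/2-\kappa$ is odd for the updated values of $M$ and $\kappa$.
\item \emph{Blocks.} A block is a copy of $K_{16}$ minus a perfect matching. Every hub gets $100M$ \emph{full} blocks, all of whose nodes are adjacent to it. It also gets $M+1$ or $M+2$ \emph{pendant} blocks, in each of which exactly one node is adjacent to it. The number of pendant blocks is chosen so that the hub has even degree.
\end{enumerate}
The graph $G_\Gamma$ is connected and has $n=O(1+|V(\Gamma)|)$ nodes. Since blocks have $16$ nodes, $n$ is even and
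\begin{equation}\label{eq:parity}
n/2\equiv\kappa+1\pmod 2 .
\end{equation}
The \emph{excess} of a color in a set of nodes is the number of nodes of this color minus the number of the other nodes. A block is \emph{even} if it has eight nodes of each color.

\begin{lemma}\label{lem:machine}
The game $(G_\Gamma,n/2,1/2)$ has an SE if and only if $\Gamma$ has an odd unfriendly coloring.
\end{lemma}

\begin{proof}
Fix an SE. The game is balanced, so the two colors play symmetric roles.

\begin{claim}\label{cl:count}
Suppose that, for one of the colors, no block node of this color is crowded. Then:
\begin{enumerate}
\item[(i)] no block has more than eight nodes of this color;
\item[(ii)] for each of the two colors, there is a block node $w$ of that color with no neighbor outside its block, $\cur(w)<1/2$ and $\new(w)\ge2/5$;
\item[(iii)] every hub $h$ satisfies $\cur(h)<1/2$ and $\new(h)>63/128$.
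\end{enumerate}
\end{claim}

Let the color be blue. If a block has at least ten blue nodes, then each of them has at least eight blue neighbors. If it has exactly nine, then one of them is matched to a red node and so has eight blue neighbors. Block nodes have degree at most $15$, so in both cases a blue node is crowded. This proves (i).

The total excess of blue is zero, and its excess outside the blocks is at most $M$. By (i), at most $M/2$ blocks are not even. Hence some pendant block is even. It contains nodes of both colors without outside neighbors. Such a node $w$ has degree $14$ and $s(w)\in\{6,7\}$, so $\cur(w)=7/15$ and $\new(w)\ge6/15$. This proves (ii).

A hub $h$ has at least $8(100M-M/2)=796M$ neighbors of each color, and $D(h)\le1602M+2\le1603M$. Thus $\new(h)\ge796/1603>63/128$. Since $D(h)$ is odd, $\cur(h)<1/2$. This proves (iii).

\begin{claim}\label{cl:leaf}
Every leaf has the color opposite to that of its neighbor.
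\end{claim}

Suppose that a leaf $v$ and its neighbor are both red, say. Then $\cur(v)=0$ and $\new(v)=1/2$, and $v$ has no blue neighbor. By Lemma~\ref{lem:half}(a), no blue node $w$ satisfies both $\cur(w)<1/2$ and $\new(w)>0$. In particular, no blue node is crowded. But then Claim~\ref{cl:count}(ii) provides such a node $w$, a contradiction.

\medskip
For $i\in\{1,\dots,15\}$, say that a scout or tester $w$ is \emph{at level $i$} if both $\cur(w)$ and $\new(w)$ are within $1/100$ of $i/32$. A color is \emph{complete} if it has a node at each of the $15$ levels.

\begin{claim}\label{cl:probe}
If a color is complete, then no node of the other color that has degree at most $15$ and lies in a block or in $\Gamma$ is crowded.
\end{claim}

Suppose that such a node $v$ is crowded. By Lemma~\ref{lem:half}(b), the open interval $(\cur(v),\new(v))$ lies in $(0,1/2)$ and has length at least $1/16>1/32+2/100$. Hence it contains $[i/32-1/100,\;i/32+1/100]$ for some $i\in\{1,\dots,15\}$. Let $w$ be a node of the complete color at level $i$. Scouts and testers have no neighbors in blocks or in $\Gamma$, so $v$ and $w$ are non-adjacent. By Lemma~\ref{lem:half}(a) their swap is profitable, a contradiction.

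\begin{claim}\label{cl:complete}
Every color that occurs on at least $64$ hubs is complete.
\end{claim}

First assume that one of the sets $T$ and $T_0\cup Y$ contains at least $64$ nodes of each color. For all $i,j\in\{1,\dots,16\}$ with $(i,j)\ne(16,16)$, it has a subset $S$ with exactly $4i$ red and $4j$ blue nodes. Write $z_{ij}$ for the tester $z_S$. If $i\le15$ and $z_{ij}$ is red, then Claim~\ref{cl:leaf} gives $s(z_{ij})=4i$. In this case
\[
\new(z_{ij})=\frac{4i}{128},\qquad \cur(z_{ij})=\frac{4i+1}{128},
\]
so $z_{ij}$ is at level $i$. Likewise, if $j\le15$ and $z_{ij}$ is blue, then it is at level $j$.

If red had no node at some level $i$ and blue had none at some level $j$, then $z_{ij}$ could have neither color. Hence at least one color is complete. By Claim~\ref{cl:probe}, the conclusions of Claim~\ref{cl:count} hold.

Now take a color that occurs on at least $64$ hubs, say red. Let $i\le15$ and $z=z_{i,16}$. If $z$ is blue, then $s(z)=64$ and $o(z)=63$, so $\cur(z)=63/128$ and $\new(z)=1/2$. At most $60$ red hubs are adjacent to $z$, so some red hub is not. By Claim~\ref{cl:count}(iii), this hub has a profitable swap with $z$. Therefore $z$ is red and at level $i$. Thus red is complete.

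Next assume that neither $T$ nor $T_0\cup Y$ contains $64$ nodes of each color. Then one color, say blue, occurs on at most $63$ hubs, and we must show that red is complete. The set $T_0$ has at least $65$ red nodes, so $T_0\cup Y$ has at most $63$ blue nodes. Hence every $Y_i$ contains a red scout $y$. The number of testers adjacent to $y$ is at most $C=2^{128+960}$, which does not depend on $k$. By Claim~\ref{cl:leaf},
\[
k-63\le s(y)\le k+C,\qquad \bigl|D(y)-32k/i\bigr|\le C+2 .
\]
As $k$ grows, $s(y)/D(y)$ tends to $i/32<1/2$, uniformly over all colorings. So do $\cur(y)$ and $\new(y)$. We choose $k$ so large that these bounds put $y$ at level $i$, for all $i\le15$. This proves Claim~\ref{cl:complete}.

\begin{claim}\label{cl:mixed}
Each color occurs on at least $64$ hubs.
\end{claim}

Suppose that at most $63$ hubs are blue, say. Then red is complete. By Claim~\ref{cl:probe} no blue block node is crowded, so Claim~\ref{cl:count} applies to blue.

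At least $k/4-63\ge65$ groups are entirely red. Let $v$ be the center of a star of such a group. If $v$ is red, then $s(v)=4$ and $o(v)=3$, so $\cur(v)=3/8$ and $\new(v)=1/2$. Since $2/5>3/8$, it has a profitable swap with the blue node from Claim~\ref{cl:count}(ii). Hence $v$ is blue and its leaves are red, so blue has excess $-2$ in this star.

There are at least $65L$ such stars. There are at most $63L+1$ other stars, and blue has excess at most $2$ in each of them. By Claim~\ref{cl:count}(i), blue has no positive excess in any block. The remaining nodes number $L$. The total excess of blue is therefore at most
\[
-130L+2(63L+1)+L<0 .
\]
This contradicts $b=n/2$ and proves Claim~\ref{cl:mixed}.

\medskip
By Claims~\ref{cl:complete} and~\ref{cl:mixed}, both colors are complete. By Claims~\ref{cl:probe} and~\ref{cl:count}(i), all blocks are even. By Claim~\ref{cl:leaf}, every cluster has an odd number of blue nodes. So~\eqref{eq:parity} shows that the coloring of $\Gamma$ is odd. It is also unfriendly. For anchored nodes this follows from Claim~\ref{cl:leaf}. All other nodes have the same neighbors in $\Gamma$ and in $G_\Gamma$, and Claim~\ref{cl:probe} applies to them.

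\medskip
Conversely, suppose that $\Gamma$ has an odd unfriendly coloring. We extend it to an unfriendly coloring of $G_\Gamma$ with $n/2$ blue nodes, which is an SE by Lemma~\ref{lem:half}(c).

Color two hubs of every group blue and two red. With the hubs fixed, color the scouts and testers so as to maximize the number of bichromatic edges among hubs, scouts and testers. Color the centers arbitrarily for now, and give every leaf the color opposite to its neighbor. In every block, color four matched pairs blue and four red. In pendant blocks, do this so that the edge to the hub is bichromatic.

No node is crowded:
\begin{itemize}
\item For leaves this is clear, and for scouts and testers it follows from maximality.
\item A center has margin $-3$, and a block node has margin at most $-1$.
\item Anchored nodes have negative margin in $\Gamma$ and receive at most one further edge. The other nodes of $\Gamma$ receive none.
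\item At a hub, the full blocks contribute zero to the margin. The pendant blocks contribute at most $-(M+1)$, and there are fewer than $M$ other neighbors.
\end{itemize}
All of this holds for every coloring of the centers. By~\eqref{eq:parity}, the number of blue nodes has the parity of $n/2$, so the total excess of blue is a multiple of $4$. Outside the stars, this excess has absolute value at most $L$. Each of the more than $L$ stars contributes $+2$ or $-2$, as we choose. Hence we can make the total excess zero.
\end{proof}

\begin{theorem}\label{thm:half}
There is a game $(G,b,1/2)$ without SE.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:machine} to the empty graph.
\end{proof}

\section{Computational Complexity Results}\label{sec:hard}

We now show that it is hard to recognize the games that have an SE. For rational $\Lambda$ the problem is in NP, because utilities are ordered like the values $\min\{x/\Lambda,(1-x)/(1-\Lambda)\}$.

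Both reductions start from \textsc{Monotone Not-All-Equal 3-Sat}. An instance consists of $m\ge1$ clauses, each a set of three variables. The question is whether some truth assignment gives both truth values to the variables of every clause. This problem is NP-complete~\cite{Lov73,Sch78}. We identify blue with true.

\begin{theorem}\label{thm:hardbelow}
For every fixed $\Lambda<1/2$, it is NP-hard to decide whether a game $(G,b,\Lambda)$ has an SE, even for balanced games on graphs of spread two.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:necklace}, it suffices to construct a graph $\Gamma$ of even order, with degrees in $\{4,5\}$, that has an odd friendly coloring if and only if the formula is satisfiable.

The graph consists of two nodes $a,a'$ and disjoint copies of $K_4$, called \emph{cells}. Every cell node will have one or two edges that leave its cell. A cell is \emph{split} if it has two nodes of each color. We use the following fact.
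\begin{quote}
$(*)$ All nodes of a cell have non-negative margin if and only if the cell is monochromatic, or it is split and all edges leaving it are monochromatic.
\end{quote}
Indeed, the edges inside the cell contribute $3$ to each margin if the cell is monochromatic, and $-1$ if it is split. In the remaining case they contribute $-3$ to the margin of one node.

The graph has four parts.
\begin{itemize}
\item \emph{Trigger.} Join $a$ to $a'$ and add two cells $A_1,A_2$. In each of them, join two nodes to $a$ and the other two to $a'$.
\item \emph{Spine.} For $j=1,\dots,8m$, add a \emph{spine cell} with nodes $\beta_j,\rho_j,\ell_j,\bar\ell_j$. Add the path $\beta_1\beta_2\cdots\beta_{8m}$, and join $\beta_1$ to a neighbor of $a$ in $A_1$. Add the path $\rho_1\rho_2\cdots\rho_{8m}$, and join $\rho_1$ to a neighbor of $a'$ in $A_1$.
\item \emph{Clauses.} For each clause $\{x,y,z\}$, add a cell $K$ whose nodes are labeled $x,x,\neg y,\neg y$, and a cell $K'$ whose four nodes are labeled $\neg z$. Join one node of $K$ labeled $x$ to one node of $K'$. Add a perfect matching between the $8m$ labeled nodes and the nodes $\ell_j$, and give each $\ell_j$ the label of its partner.
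\item \emph{Variables.} For each literal that occurs as a label, take all $j$ for which $\ell_j$ has this label, and connect the nodes $\bar\ell_j$ by a path. The path has at least two nodes. If both $x$ and $\neg x$ occur, join one end of the path of $x$ to one node $\ell_j$ labeled $\neg x$.
\end{itemize}
The order of $\Gamma$ is even, and all degrees are $4$ or $5$.

Consider an odd friendly coloring. By $(*)$, every cell has an even number of blue nodes, so $c(a)\ne c(a')$. Then at least three of the four other neighbors of $a$ have color $c(a)$, and one of these lies in $A_1$. The same holds for $a'$, so $A_1$ is split. By $(*)$ and induction on $j$, we get $c(\beta_j)=c(a)$ and $c(\rho_j)=c(a')$, and every spine cell is split.

Hence $c(\ell_j)\ne c(\bar\ell_j)$ for all $j$, and all edges that leave spine cells are monochromatic. It follows that nodes with equal labels have equal colors and nodes with complementary labels have different colors. This defines a truth assignment. If $x$ and $y$ have the same value in a clause $\{x,y,z\}$, then its cell $K$ is split. The edge from $K$ to $K'$ is then monochromatic, so $x$ and $z$ have different values. Thus the assignment is satisfying.

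Conversely, take a satisfying assignment. Color $a$, its four neighbors in cells and all $\beta_j$ blue. Color $a'$, its four neighbors in cells and all $\rho_j$ red. Color every labeled node by the value of its label, and color $\bar\ell_j$ opposite to $\ell_j$. Every cell satisfies the condition in $(*)$, and $a,a'$ have margin $3$. So the coloring is friendly and odd.
\end{proof}

\begin{theorem}\label{thm:hardhalf}
It is NP-complete to decide whether a game $(G,b,1/2)$ has an SE, even for balanced games.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:machine}, it suffices to construct an admissible graph $\Gamma$ that has an odd unfriendly coloring if and only if the formula is satisfiable. By adding an unused variable, we may assume that the number of variables is odd.

Take copies $U_1,\dots,U_{2m}$ of $K_4$, and join consecutive copies by perfect matchings. Add two adjacent nodes $a,a'$. Join $a$ to two nodes of $U_1$ and $a'$ to the other two. Add one node for every variable. For the $j$-th clause, give each of the eight nodes of $U_{2j-1}\cup U_{2j}$ a new neighbor, called a \emph{checker}, which is also adjacent to the three variables of the clause. Finally, attach one leaf to every checker and to every node of every $U_t$. Attach $8r+3$ leaves to a variable that occurs in $r$ clauses.

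The variable nodes are anchored, all other nodes have degree at most $7$, and the order of $\Gamma$ is even. Every component contains a variable, so $\Gamma$ is admissible.

In an unfriendly coloring, every leaf differs in color from its neighbor. So every node with leaves contributes, together with its leaves, an odd number of blue nodes. The number of nodes with leaves is $16m$ plus the number of variables, which is odd. Hence an unfriendly coloring is odd if and only if $c(a)=c(a')$.

Suppose that $c(a)=c(a')$ in an unfriendly coloring. As $a$ and $a'$ have degree $3$, all of $U_1$ has the other color. A node of a monochromatic $U_t$ has three neighbors of its own color and degree at most $7$, so all its other neighbors have the opposite color. By induction, the $U_t$ are monochromatic with alternating colors, and every clause has checkers of both colors. A checker has degree $5$, so its three variables cannot all have its color. Thus no clause is monochromatic.

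Conversely, color the variables by a satisfying assignment. Color $a$ and $a'$ blue, and color the $U_t$ alternately, starting with red. Color each checker opposite to its neighbor in $\bigcup_tU_t$, and each leaf opposite to its neighbor. This coloring is unfriendly, and it is odd because $c(a)=c(a')$.
\end{proof}

\section{Conclusion and Future Work}

Tolerance does not guarantee stability. For every $\Lambda\le1/2$ there are games without swap equilibria, and it is NP-hard to decide whether an equilibrium exists. For $\Lambda<1/2$, the largest spread that guarantees existence is exactly one.

For $\Lambda=1/2$ we have not determined the largest such spread. It is at least two by Theorem~\ref{thm:fip}, and it is finite by Theorem~\ref{thm:half}. Our upper bound is enormous, and a small counterexample would be of interest.

All our counterexamples are balanced and non-bipartite. It remains open whether equilibria always exist when the minority is a sufficiently small fraction of the population, and whether they exist on all bipartite graphs when $\Lambda<1/(\delta(G)+1)$.

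\end{document}
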